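# Exact thresholds for public randomness when each party speaks once

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of $n$ parties must produce a public random bit. Each party speaks once and may send private messages to later parties, and an unbounded adversary controls any $t$ of them. This paper determines how many parties are needed. Arbitrarily small bias is attainable exactly when $n>13t/3$ if the adversary reads messages to corrupt parties as they are sent, and exactly when $n>4t$ if it must wait for the recipient's turn. In both cases, zero bias is attainable exactly when $n\ge 5t$.

**Keywords:** Coin flipping · Sequential protocols · You-only-speak-once model · Unconditional security

---

When parties act one after another, a party's misconduct can only be corrected by those who come later. Late parties, in turn, know more and have fewer successors to restrain them. A protocol for a fair public coin must keep the outcome hidden while it can still be changed, and yet disclose it while enough parties remain to confirm it.

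Nielsen, Ribeiro and Obremski (2022) introduced a model of this problem with two kinds of adversary. Under *sending leaks*, the adversary reads a message to a corrupt party as soon as it is sent. Under *execution leaks*, it reads the message when the recipient moves. They constructed protocols with $6t+1$ and $5t$ parties, respectively, and gave an impossibility result for $n\le4t$. The exact thresholds were left open.

I close both gaps. Under execution leaks, $4t+1$ parties suffice. Under sending leaks, neither known bound is tight in general, and the answer is $\lfloor13t/3\rfloor+1$. If the coin must be perfectly fair, the answer is $5t$ under either kind of leak.

All the protocols have the same form. Parties draw secret bits and announce only the differences between them. Inconsistent announcements are public evidence that part of the adversary's budget has been spent. Each corruption revealed in this way allows the disclosure of the bits to be postponed by two turns.

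## 1. Motivating example: five parties

The following is essentially the case $t=1$ of the construction of Nielsen et al. (2022). Parties 1 and 2 each draw a bit and send it privately to parties 3, 4 and 5, who publish what they received. Each bit is recovered by majority, and the output is the sum of the two bits modulo 2.

A corrupt party among the first two acts without knowing the other bit. A corrupt party among the last three is outvoted. The output is therefore uniform under either kind of leak.

With two corruptions, adding senders and publishers is not enough. A corrupt sender can divide the honest publishers evenly, so that an accomplice at the end breaks the tie after seeing everything else. Checking the senders creates another difficulty. If a complaint cancels a bit, then a party who already knows the outcome can complain selectively. The thresholds depend on how early such knowledge can be acquired.

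## 2. Sequential protocols and corruption thresholds

### 2.1 The model

The parties are $[n]=\{1,\dots,n\}$, and they move in this order. Each has an independent private random tape with finite support. The *view* of party $i$ consists of its tape, the public messages $x_{<i}$, and the private messages sent to it. As a function of this view, it publishes $x_i$ and sends one private message to each later party. Alphabets are finite, and missing or malformed messages are read as a default value $0$. The output is a fixed function $\mathrm{Ext}(x_1,\dots,x_n)\in\{0,1\}$.

Fix $t\ge1$. Before the run, an unbounded adversary chooses at most $t$ corrupt parties. It sees all public messages, and it chooses the messages of each corrupt party at that party's turn. It learns the messages addressed to corrupt parties through sending leaks or execution leaks, as described above.

**Definition 1.** A protocol has *bias at most* $\varepsilon$ if $|\Pr[\mathrm{Ext}=1]-1/2|\le\varepsilon$ for every adversary.

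A guarantee under sending leaks also holds under execution leaks. Appending idle parties does not change the bias.

### 2.2 The thresholds

**Theorem 1.** *Consider execution leaks. If $n>4t$, then for every $\varepsilon>0$ there is a protocol with bias at most $\varepsilon$. If $n\le4t$, the bias of every protocol is bounded below by a positive constant depending only on $t$.*

**Theorem 2.** *Consider sending leaks. If $n>13t/3$, then for every $\varepsilon>0$ there is a protocol with bias at most $\varepsilon$. If $n\le13t/3$, the bias of every protocol is bounded below by a positive absolute constant.*

**Theorem 3.** *Under either kind of leak, a protocol with zero bias exists if and only if $n\ge5t$.*

Sections 3 and 4 describe the protocols. The proofs are in the appendices.

### 2.3 Relation to earlier work

The model is a worst-case version of the you-only-speak-once (YOSO) framework of Gentry et al. (2021). The closest work is Nielsen et al. (2022), and the impossibility for $n\le4t$ is theirs. I include a proof because the same induction gives the new bound for zero bias. The preliminary lemmas of §B.3 follow their method of resampling messages. Liu-Zhang et al. (2024, 2025) obtain efficient protocols, using computational assumptions or more parties.

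Several ingredients come from interactive secure computation:

- Keeping one secret for each possible corrupt set is replicated secret sharing (Ito, Saito and Nishizeki, 1987).
- The authentication in Appendix A is a one-pass variant of information checking (Rabin and Ben-Or, 1989).
- Public conflicts are used as evidence in player elimination (Hirt, Maurer and Przydatek, 2000).
- Protecting a value that may already have been decided recalls the locks of Dwork, Lynch and Stockmeyer (1988).
- The attack behind Theorem 2 shows different executions to different parties, as in Fischer, Lynch and Merritt (1986).

The proofs below do not rely on results from these papers.

## 3. Public evidence and execution leaks

### 3.1 Sessions and cliques

Each protocol runs several independent *sessions* in parallel. A session has a set $M$ of $n-t$ *members*, so any $t+1$ parties include a member. Sums of bits are taken modulo 2.

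In a *plain* session, each member $p$ draws a uniform bit $v_p$ and sends it to all later members. For each earlier member $p$, member $q$ announces
$$\delta(p,q)=v_q+(\text{the bit received from }p).$$
Put $\delta(q,p)=\delta(p,q)$ and $\delta(p,p)=0$. A *conflict* is a triple of members with $\delta(p,q)+\delta(q,r)\ne\delta(p,r)$.

An *authenticated* session has the same bits and differences. It also has additional announcements and its own list of conflicts, defined in Appendix A. In both kinds of session, whether a set is a conflict is determined by the announcements made up to its last party.

A member $q$ may also be instructed to *open* its bit by publishing $y_q=v_q$. The instruction depends only on the announcements up to and including its own. Openings are not counted as announcements.

**Definition 2.** A *clique* is a set of parties that contains no conflict of any session.

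**Proposition 1.** *For every $\eta>0$, authenticated sessions can be constructed with the following properties.*

1. *Against any adversary, the honest parties form a clique with probability at least $1-\eta$.*
2. *Let $p,q,r$ be members of a session and let $c$ be any party. If $\{p,q,c\}$, $\{q,r,c\}$ and $\{p,r,c\}$ are cliques, then $\delta(p,q)+\delta(q,r)=\delta(p,r)$.*
3. *For each session and corrupt set, there is a measure-preserving involution $\Phi$ of the honest tapes for that session which flips $v_p$ for every honest member. Outside an event of probability at most $\eta$, the runs with tapes $\omega$ and $\Phi\omega$ differ only in that session's openings and in its messages between members. This holds for as long as no corrupt member of the session has moved and the corrupt parties have sent the same messages in both runs.*

*Plain sessions satisfy 1 and 3 with $\eta=0$.*

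Let $Q_\tau$ be the lexicographically first largest clique in $[\tau]$. The *evidence* at time $\tau$ is
$$e(\tau)=\tau-|Q_\tau|.$$
It is nondecreasing, and every clique misses at least $e(\tau)$ parties of $[\tau]$.

### 3.2 Labelings and the output

Fix a session. A *labeling* of a clique $C$ is a map $\ell:C\cap M\to\{0,1\}$ with $\ell(p)+\ell(q)=\delta(p,q)$. The identity $\delta(p,q)+\delta(q,r)=\delta(p,r)$ holds within every clique, so a clique with a member has exactly two labelings.

Two labelings *agree* if their domains meet and they coincide on the intersection. It is enough that they coincide at one member. If two cliques share a member, each labeling of one agrees with exactly one labeling of the other.

**Lemma 1.** *Consider three cliques, any two of which share a member. Suppose that all three share a member, or that the session is authenticated and all three share a party. If their labelings are such that $\ell_1$ agrees with $\ell_2$ and $\ell_2$ agrees with $\ell_3$, then $\ell_1$ agrees with $\ell_3$.*

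Authentication thus allows a party who knows none of the secret bits to connect three accounts of them.

**Definition 3.** A *candidate* is a clique $A$ of size $n-t$ such that, in each session, any two openers $p,q\in A$ satisfy $y_p+y_q=\delta(p,q)$.

A candidate is a possible set of honest parties. Each protocol uses the announcements to specify which sessions *count*, and to give each candidate $A$ a *deadline* $\sigma(A)$ and a labeling $\ell_A$ in each counted session. A candidate is *live* if it misses some party after its deadline. Candidates that are not live receive the labeling that vanishes at their first member.

To compute the output, take the lexicographically first live candidate, or the first candidate if none is live. Call it $A$. In each counted session choose an opener $q\in A$, and output
$$\sum_{\text{counted sessions}}\bigl(y_q+\ell_A(q)\bigr).\tag{1}$$
The choice of openers does not matter. If there is no candidate, output $0$.

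The protocols are designed to satisfy three conditions in every counted session.

- **(O)** Any two candidates, equal or not, share an opener.
- **(A)** The labelings of any two live candidates agree.
- **(D)** For a live candidate $A$, the value of $\ell_A$ at its first member is determined by $A$ and the announcements through time $\sigma(A)$.

### 3.3 A protocol with $4t+1$ parties

Let $n=4t+1$. For each $k\in\{0,\dots,t\}$ and each $t$-element set $Z\subseteq[2t+2k]$, run an authenticated session $(k,Z)$ with members $[n]\setminus Z$.

Let $k$ be the first index with $e(2t+2k)\le k$, and put $m=2t+2k$. The sessions with this index count, and every party after $m$ opens its bits in them. Such an index exists whenever there is a candidate, since then $e(4t)\le t$. If no such index exists, nobody opens.

Every candidate has deadline $m$. In each counted session, give $Q_m$ the labeling that vanishes at its first member. Give each live candidate the labeling that agrees with it.

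**Proposition 2.** *These labelings are well defined, and (O), (A) and (D) hold.*

Corrupt parties after $m$ receive the secret bits. Under execution leaks they cannot read them until the outcome is settled.

## 4. Sending leaks

### 4.1 Protocols

Under sending leaks, the adversary may already know the bits of any session that has a corrupt member. I therefore use one session, with members $[n]\setminus Z$, for every $t$-element set $Z\subseteq[n]$. All sessions count. Write $n=4t+d$. There are two versions.

- The *authenticated protocol* has $d=\lfloor t/3\rfloor+1$ and authenticated sessions.
- The *plain protocol* has $d=t$ and plain sessions.

In both versions, member $q$ opens if and only if at most $2(t-e(q))$ members of the session come after it.

A clique $C$ is *ripe* at time $\tau$ if
$$|C\cap[\tau]|\ge t+d+2e(\tau).\tag{2}$$
Let $\sigma(C)$ be the first such time. Every candidate is ripe at time $n$, so this defines its deadline. In the session whose member set is a candidate $A$, member $q$ opens exactly when $A$ is ripe at $q$. That session therefore stays closed until $\sigma(A)$.

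**Proposition 3.** *In both versions, the labelings can be chosen so that (O), (A) and (D) hold.*

In the authenticated protocol, a clique of size $2t+1$ suffices to make all candidates agree. The difficulty is that some candidates become ripe before such a clique appears. Their labelings must be fixed at once and respected later. The inequality $3d>t$ makes this possible.

### 4.2 Why $13t/3$ is necessary

Let $n=4t+s$ with $3s\le t$. Suppose the first $s$ parties prepare two executions with the same public messages. They show one to the next $t$ parties and the other to everyone else.

The adversary has $t-s$ corruptions left. As shown in §B.5, this forces the output to be insensitive to which execution the last $3(t-s)$ parties see. Only $3s\le t$ parties remain in between, and they too can foresee the output, so it must be insensitive to what they see as well. The output therefore follows the execution shown to the block of $t$ parties. But that block could have invented the execution itself, which allows it to bias the coin.

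## 5. Summary and discussion

The table gives the least number of parties that tolerates $t$ corruptions.

| | Earlier bounds | Arbitrarily small bias | Zero bias |
|---|---|---|---|
| Execution leaks | $4t+1$ to $5t$ | $4t+1$ | $5t$ |
| Sending leaks | $4t+1$ to $6t+1$ | $\lfloor13t/3\rfloor+1$ | $5t$ |

For arbitrarily small bias, the two kinds of leak have different thresholds whenever $t\ge3$. For zero bias they never differ.

### 5.1 Efficiency

The protocols communicate $2^{O(n)}(1+\log(1/\varepsilon))$ bits, or $2^{O(n)}$ bits for zero bias. The protocols of Nielsen et al. (2022) are also exponential. I do not know whether the same thresholds can be reached in polynomial time.

### 5.2 Bias below the threshold

The lower bound in Theorem 2 is an absolute constant. The one proved here for execution leaks deteriorates with $t$, because consecutive corrupt parties cannot pool their information in advance. The proof does not determine the best bias below that threshold.

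## References

Dwork, C., Lynch, N., and Stockmeyer, L. (1988). Consensus in the presence of partial synchrony. *Journal of the ACM*, 35(2):288–323.

Fischer, M. J., Lynch, N. A., and Merritt, M. (1986). Easy impossibility proofs for distributed consensus problems. *Distributed Computing*, 1(1):26–39.

Gentry, C., Halevi, S., Krawczyk, H., Magri, B., Nielsen, J. B., Rabin, T., and Yakoubov, S. (2021). YOSO: You only speak once. Secure MPC with stateless ephemeral roles. In *CRYPTO 2021*.

Hirt, M., Maurer, U., and Przydatek, B. (2000). Efficient secure multi-party computation. In *ASIACRYPT 2000*.

Ito, M., Saito, A., and Nishizeki, T. (1987). Secret sharing scheme realizing general access structure. In *IEEE GLOBECOM 1987*.

Liu-Zhang, C.-D., Masserova, E., Ribeiro, J., Soni, P., and Thyagarajan, S. A. (2024). Improved YOSO randomness generation with worst-case corruptions. In *Financial Cryptography 2024*. IACR ePrint 2024/1268.

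Liu-Zhang, C.-D., Masserova, E., Ribeiro, J., Soni, P., and Thyagarajan, S. A. (2025). Efficient distributed randomness generation from minimal assumptions where parties speak sequentially once. In *EUROCRYPT 2025*.

Nielsen, J. B., Ribeiro, J., and Obremski, M. (2022). Public randomness extraction with ephemeral roles and worst-case corruptions. In *CRYPTO 2022*. IACR ePrint 2022/237.

Rabin, T. and Ben-Or, M. (1989). Verifiable secret sharing and multiparty protocols with honest majority. In *STOC 1989*.

## Appendix A. Authenticated sessions

### A.1 Construction

Let $\mathbb F$ be a large finite field of characteristic 2, and let $N=n^2$. Vectors are columns. All random choices below are uniform and independent.

**Signatures.** For each member $p$ and each party $c$, the earlier of the two draws a key $(\kappa,Y)\in\mathbb F^N\times\mathbb F^{N\times N}$ and sends it to the other. If $c=p$, the party keeps the key. Member $p$ draws $w\in\mathbb F^N$ with first coordinate $v_p$ and computes
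$$\Theta=Y+\kappa w^{\mathsf T}.\tag{3}$$

An *item* is a bit together with one pair $(w,\Theta)$ for each party $c$, where every $w$ has that bit as its first coordinate. It is *valid for $c$* if the corresponding pair satisfies (3) for the key that $c$ holds for the purported signer.

**Relays.** Member $p$ sends its item to every later member $q$, who forwards what it received to every later member $r$. Call the received items $pq$ and $pqr$. Their *holders* are $q$ and $r$, respectively. Each holder announces the sum of its own bit and the bit of the item. These announcements are $\delta(p,q)$ and $\delta(p,q,r)$.

**Tests.** There is one test for each received item $\pi$ and each party $c$. The holder draws $\alpha\in\mathbb F^N$, and $c$ draws $\beta\in\mathbb F^N$. Using the relevant pair and key, they form the respective *halves*
$$(\alpha,\ w^{\mathsf T}\alpha,\ \Theta\alpha)\qquad\text{and}\qquad(\beta,\ \beta^{\mathsf T}\kappa,\ \beta^{\mathsf T}Y).$$
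The earlier party sends its half privately to the later one. The later party announces $\mathrm{ok}(\pi,c)=1$ if
$$\beta^{\mathsf T}(\Theta\alpha)=(\beta^{\mathsf T}Y)\alpha+(\beta^{\mathsf T}\kappa)(w^{\mathsf T}\alpha),$$
and $0$ otherwise. If $c$ is the holder, it performs both roles.

**Conflicts.** For members $p<q$, any later member $r$ where one is mentioned, and any party $c$, the conflicts are:

- (a) $\{p,q,c\}$, if $\mathrm{ok}(pq,c)=0$;
- (b) $\{q,r,c\}$, if $\mathrm{ok}(pq,c)=1$ and either $\mathrm{ok}(pqr,c)=0$ or $\delta(p,q,r)\ne\delta(p,q)+\delta(q,r)$;
- (c) $\{p,r,c\}$, if $\mathrm{ok}(pqr,c)=1$ and $\delta(p,q,r)\ne\delta(p,r)$.

### A.2 Proof of Proposition 1

*Property 1.* Consider a test in which the holder and $c$ are honest. A valid item always passes. For an invalid item, the matrix $\Theta-Y-\kappa w^{\mathsf T}$ is nonzero. This matrix is independent of the vectors $\alpha,\beta$ of the test, so the item passes with probability at most $2/|\mathbb F|$.

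Now let $p$ and $c$ be honest. Their key affects the run only through $\Theta$ and through $c$'s halves in fewer than $N$ tests. Condition on $w$, $\Theta$, these halves, and all randomness other than the key. This fixes every item in the run.

Since $Y$ is uniform, $\Theta$ gives no information about $\kappa$. Moreover, $\beta^{\mathsf T}Y$ is determined by $\Theta$, $w$, $\beta$ and $\beta^{\mathsf T}\kappa$. Hence $\kappa$ is uniform on an affine space of positive dimension. A valid pair $(w',\Theta')$ with $w'\ne w$ satisfies $\Theta'-\Theta=\kappa(w'-w)^{\mathsf T}$, which has at most one solution $\kappa$. Thus each item attributed to $p$ has probability at most $1/|\mathbb F|$ of being valid for $c$ while carrying the wrong bit.

For large $\mathbb F$, with probability at least $1-\eta$ neither failure occurs in any session. In that event no conflict consists only of honest parties:

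- In (a), the item is genuine, so it passes.
- In (b), the item $pq$ passed, so it is valid. It is forwarded unchanged, so it passes again, and the announced differences add up.
- In (c), the item passed, so it is valid and carries the bit $v_p$.

*Property 2.* The identity is symmetric, and it is trivial unless the members are distinct. Assume $p<q<r$. By (a), $\mathrm{ok}(pq,c)=1$. By (b), $\mathrm{ok}(pqr,c)=1$ and $\delta(p,q,r)=\delta(p,q)+\delta(q,r)$. By (c), this equals $\delta(p,r)$.

*Property 3.* For each honest member $p$ and each party $c$, consider the vectors $\alpha$ used by honest holders in tests with $c$ of items attributed to $p$. There are fewer than $N$ of them. By symmetry among nonzero vectors, their span contains the first unit vector with probability at most $1/|\mathbb F|$.

When it does not, choose by a fixed rule a vector $u$ with $u_1=1$ that is orthogonal to all of them. Otherwise let $u$ be the first unit vector. Let $\Phi$ add $u$ to the corresponding $w$, for all such $p$ and $c$. It leaves the vectors $\alpha$ unchanged, so it is a measure-preserving involution, and it flips each honest $v_p$. For large $\mathbb F$, all the orthogonality conditions hold with probability at least $1-\eta$.

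While only honest members have moved, all items are genuine. The announced differences are unchanged, because both bits flip. The holders' halves are unchanged, because $w^{\mathsf T}\alpha$ is unchanged and $\Theta\alpha=Y\alpha+\kappa(w^{\mathsf T}\alpha)$. The keys and the other halves are also unchanged, and hence so are the test results. Only the items and openings of this session differ.

For plain sessions, Property 1 is immediate. Property 3 holds with $\Phi$ simply flipping the honest bits. ∎

## Appendix B. Proofs

### B.1 Labelings

**Proof of Lemma 1.** If all three cliques share a member, evaluate the labelings there. Otherwise, call the cliques $C_1,C_2,C_3$ and let $c$ be a common party. Choose members $p\in C_1\cap C_2$, $q\in C_2\cap C_3$ and $r\in C_1\cap C_3$. Any two of these lie in a clique together with $c$. By Proposition 1,
$$\ell_3(r)=\ell_2(p)+\delta(p,q)+\delta(q,r)=\ell_1(p)+\delta(p,r)=\ell_1(r).\qquad∎$$

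**Proof of Proposition 2.** The minimality of $k$ and the monotonicity of $e$ give $e(m)=k$. Each candidate therefore misses at most $t-k$ of the $2(t-k)+1$ openers. This proves (O).

A live candidate misses at most $t-1$ parties of $[m]$, and $|Q_m|\ge2t$. It therefore shares a member with $Q_m$, so its labeling is well defined and satisfies (D). Two live candidates and $Q_m$ share a party. Lemma 1 gives (A). ∎

**Proof of Proposition 3.** Assume that a candidate exists, so that $e\le t$, and fix a session.

Two candidates share a member because $n>3t$. Let $q$ be their last common member. Each candidate misses at least $e(q)$ parties of $[q]$, and hence at most $t-e(q)$ later parties. Every later member is missed by one of them. So at most $2(t-e(q))$ members follow $q$, and $q$ opens. This proves (O).

Call $\tau$ a *checkpoint* if $Q_\tau$ is ripe at $\tau$. Any time at which some clique is ripe is a checkpoint, and in particular $n$ is one. The clique of a checkpoint has at least $d$ members.

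Let $\tau^*$ be the first checkpoint whose clique has size at least $2t+1$ in the authenticated protocol, or at least $3t$ in the plain protocol. Put $R=Q_{\tau^*}$. Checkpoints before $\tau^*$ are *early*. Let $Q^0$ be the clique of the first checkpoint, with the labeling that vanishes at its first member.

A *lock* is a clique $L\subseteq[\tau^*]$ that

- misses at most $t$ parties of $[\tau^*]$,
- is ripe at some time before $\tau^*$, and
- misses at most $t-1$ parties of $[\sigma(L)]$.

If $A$ is a live candidate with $\sigma(A)<\tau^*$, then $A\cap[\tau^*]$ is a lock.

The labelings are assigned as follows.

1. The clique of each early checkpoint is labeled to agree with $Q^0$.
2. Each lock $L$ is labeled to agree with $Q_{\sigma(L)}$.
3. $R$ is labeled to agree with every lock. If there are no locks, its labeling vanishes at its first member.
4. Each live candidate is labeled to agree with $R$.

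Suppose these steps are well defined. If $\sigma(A)\ge\tau^*$, then (D) is immediate. Otherwise $\ell_A$ extends the labeling of the lock $A\cap[\tau^*]$. It then agrees with the labeling of $Q_{\sigma(A)}$, which gives (D). It remains to justify the steps and to prove (A).

*Authenticated protocol.* Here $d\le t<3d$. At an early checkpoint, $t+d+2e\le2t$, and therefore $e<d$. So the cliques of any two early checkpoints share a member. They also share a party of $Q^0$, since $|Q^0|\ge t+d\ge2d$. Step 1 is thus well defined, and by Lemma 1 the resulting labelings agree pairwise.

Let $L$ be a lock with $\sigma=\sigma(L)$, and let $\sigma'\ge\sigma$ be an early checkpoint. By (2),
$$|L\cap Q_\sigma\cap Q_{\sigma'}|\ge t+d+e(\sigma)-e(\sigma')>t.\tag{4}$$
This set contains a member. Step 2 is therefore well defined, and $L$ agrees with $Q_{\sigma'}$.

Since $|R|\ge2t+1$, every lock shares a member with $R$ and selects one of its two labelings. I claim that any two locks $L,L'$ select the same one. Assume $\sigma(L)\le\sigma(L')=\sigma'$, and write $Q=Q_{\sigma'}$. Both locks agree with $Q$, and by (4) each shares more than $t$ parties with it. There are three cases.

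- *$Q$ and $R$ share a member.* Since $R$ misses at most $t$ parties of $[\tau^*]$, each of the triples $(L,Q,R)$ and $(L',Q,R)$ shares a party. By Lemma 1, both locks select the labeling of $R$ that agrees with $Q$.

- *$L$ and $L'$ share a member.* The triple $(L,Q,L')$ shares a party, so $L$ and $L'$ agree. The triple $(L,L',R)$ shares a party because $|R|\ge2t+1$. So the locks select the same labeling.

- *Neither holds.* Every party of $[\tau^*]$ is a non-member or is missed by one of the two locks, so $\tau^*\le3t$. By (4), $L\cap Q$ has at least $d-e(\sigma')$ members. By (2), $L'\cap Q$ has at least $d+e(\sigma')$ members. These two sets of members are disjoint and lie outside $R$, so $e(\tau^*)\ge2d$. Since $\tau^*$ is a checkpoint,
$$\tau^*=|R|+e(\tau^*)\ge t+d+3e(\tau^*)\ge t+7d>3t,$$
a contradiction.

This justifies Step 3. Every candidate shares a member with $R$, which justifies Step 4. Any two candidates and $R$ share a party, so Lemma 1 gives (A).

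*Plain protocol.* Here $d=t$. At an early checkpoint, $2t+2e<3t$, so $e<t/2$. Since $Q^0$ has at least $t$ members, the cliques of any two early checkpoints share a member of $Q^0$. Step 1 is well defined, and the resulting labelings agree pairwise. Inequality (4) still holds, so each lock agrees with the clique of its own checkpoint and of every later early checkpoint.

Any two locks agree. Indeed, let $\sigma(L)\le\sigma(L')=\sigma'$. If $e(\sigma')\ge1$, then $L'\cap Q_{\sigma'}$ has at least $t+1$ members, and one of them is in $L$. If $e(\sigma')=0$, then $Q_{\sigma'}=[\sigma']$ contains at least $t$ members of $L$, and $L'$ misses at most $t-1$ of them. In both cases $L$, $L'$ and $Q_{\sigma'}$ share a member.

If $|R|>3t$, any two locks share a member in $R$, which justifies Step 3. If $|R|=3t$, then $e(\tau^*)\le t/2$. When there are locks, label $R$ to agree with $Q^0$. For an early checkpoint $\sigma$, we have $e(\sigma)+e(\tau^*)<t$. So $Q^0\cap Q_\sigma\cap R$ contains a member, and $R$ agrees with $Q_\sigma$. For a lock $L$, the set $L\cap Q_{\sigma(L)}$ has at least $t$ members, one of which is in $R$. Hence $R$ agrees with $L$, which justifies Step 3 in this case too.

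Every candidate shares a member with $R$, so Step 4 is well defined. Finally, let $A,A'$ be live candidates with $\sigma(A)\le\sigma(A')$. If $\sigma(A')<\tau^*$, both labelings extend those of locks, so they agree. Otherwise $A'$ misses at most $t-1$ parties of $R$. Then $|A\cap A'\cap R|\ge t+1$, and the labelings agree at a member of this set. ∎

### B.2 Sufficiency in Theorems 1–3

Use the protocol of §3.3 for Theorem 1. For Theorems 2 and 3, use the authenticated and plain protocols of §4.1, respectively, under sending leaks.

It suffices to consider a deterministic adversary with exactly $t$ corrupt parties, since additional corrupt parties may behave honestly. Let $H$ be the corrupt set and $A=[n]\setminus H$. Whenever $A$ is a clique, it is a candidate.

Define a *protected session* as follows. In §4.1, it is the session with $Z=H$. In §3.3, fix for each $k$ a $t$-element set $Z_k$ with
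$$H\cap[2t+2k]\subseteq Z_k\subseteq[2t+2k].$$
The protected session is $(k,Z_k)$ for the selected index $k$. Let $\Phi$ be its involution from Proposition 1.

Compare the runs with tapes $\omega$ and $\Phi\omega$, assuming that the exceptional events of Proposition 1 occur in neither. Through time $\sigma(A)$, no corrupt member of the protected session moves, and the adversary reads none of its messages between members. No bit of that session is opened before time $\sigma(A)$. By induction on time, the corrupt parties' messages and all announcements coincide through time $\sigma(A)$. In particular, the two runs have the same deadline $\sigma(A)$ and the same counted sessions.

Suppose $A$ is live. Then the output rule chooses a live candidate. By (O) and (A), it gives the same value in (1) as $A$ does. This value is
$$\sum_{\text{counted sessions}}\bigl(v_p+\ell_A(p)\bigr),$$
where $p$ is the first honest member of each session. By (D), the labels are equal in the two runs. Exactly one of the bits $v_p$ is flipped, so the outputs differ.

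Suppose $A$ is not live. Then no corrupt party moves after $\sigma(A)$, and all members of the protected session are honest. All announcements therefore coincide until the end. The openings of the protected session are all flipped, and the other openings are unchanged. The candidates, their deadlines and their labelings are thus the same in both runs. Exactly one term of (1) is flipped, so the outputs again differ.

For §3.3, let $G_k$ be the set of tapes that select index $k$ and for which neither of the two runs is exceptional. The sets $G_k$ are disjoint. Each is preserved by a measure-preserving involution that reverses the output. For §4.1 there is a single such set. In either case, a union bound shows that the remaining tapes have probability $O(t^2\eta)$. The bias is therefore $O(t^2\eta)$, and it is zero for the plain protocol. ∎

### B.3 Two lemmas on prediction

Consider a protocol with bias at most $\varepsilon$. Write $X\approx Y$ if $\Pr[X\ne Y]\le K\varepsilon$. In this subsection $K$ depends only on the parameter $b$ below. In §B.4 it depends only on $t$, and in §B.5 it is absolute.

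**Lemma 2.** *Consider two adversary strategies with the same corrupt set, run on common randomness, with outputs $o$ and $o'$. Suppose they coincide until a given turn, and the adversary can compute a bit $g$ before speaking at that turn. Then*
$$\Pr[o'\ne g]\le\Pr[o\ne g]+4\varepsilon.$$

**Proof.** For $z\in\{0,1\}$, compare the first strategy with the one that switches to the second exactly when $g=z$. Both have bias at most $\varepsilon$, so
$$\Pr[g=z,\ o'\ne z]-\Pr[g=z,\ o\ne z]\le2\varepsilon.$$
Add the two inequalities. ∎

**Lemma 3.** *Suppose the bias is at most $\varepsilon$ against execution-leaks adversaries that corrupt at most $b$ of the last $2b$ parties. Then the honest output satisfies $o\approx g(x_{\le n-2b})$ for some function $g$.*

**Proof.** Put $f(x_{\le n-b})=\mathrm{Ext}(x_{\le n-b},0,\dots,0)$. Take any strategy of the last $b$ parties, and replace their public messages by $0$ one at a time, starting from the end. At each step, the party being changed knows the output that its unchanged message would produce. By Lemma 2, the output under the original strategy is $\approx f$. In particular, $o\approx f$.

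Suppose now that $o\approx g_j(x_{\le j})$ for some $j$ with $n-2b<j\le n-b$. Corrupt parties $j,\dots,n-b$. Let them publish a sample $x'=(x'_j,\dots,x'_{n-b})$ from the honest distribution conditional on $x_{<j}$, and send default private messages. Call the resulting output $o'$. Party $j$ can compute its honest message $x_j$, so Lemma 2 gives $o'\approx g_j(x_{<j},x_j)$.

The same distribution of public transcripts can be produced by corrupting only the last $b$ parties. They sample a new run of the parties before $j$, conditional on $x_{<j}$. They then follow the protocol using the private messages of that run, together with default messages from $j,\dots,n-b$. By the first paragraph, $o'\approx f(x_{<j},x')$. Since $(x_{<j},x')$ has the honest distribution, also $f(x_{<j},x')\approx g_j(x_{<j},x'_j)$.

It follows that $o\approx g_j(x_{<j},x'_j)$. The sample $x'_j$ is generated from $x_{<j}$ and independent randomness. Fixing that randomness suitably gives $o\approx g_{j-1}(x_{<j})$. Descending induction on $j$ completes the proof. ∎

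Under sending leaks, a block of consecutive corrupt parties knows all its incoming messages before it starts. It can therefore be treated as a single party. Merging the last $2b$ parties into two blocks shows that Lemma 3 then holds with an absolute constant.

### B.4 Necessity in Theorems 1 and 3

Consider execution leaks. After appending idle parties, assume either that $n=4t$, or that $n=5t-1$ and $\varepsilon=0$. Let $o$ be the honest output. I prove the following by descending induction on $m\ge t$.

> $(P_m)$ For every $t$-element set $B\subseteq[m]$, there is a function $g$ of $x_{\le m}$ and the views of $B$ such that $o\approx g$.

Lemma 3 gives $(P_m)$ for $m\ge n-2t$. Let $m<n-2t$, and assume $(P_j)$ for all $j>m$.

Take $S\subseteq[m]$ with $|S|\le t-1$, and a fixed vector $\mu$ of messages from $S$ to the parties after $m$. Let $o^{S,\mu}$ be the output when $S$ sends $\mu$ in place of those messages and the parties after $m$ use fresh tapes. I claim that
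$$o^{S,\mu}\approx o.\tag{5}$$

Let $o_j$ be the output when these changes are made only for parties $j,\dots,n$, so that $o_{n+1}=o$. Suppose $o_{j+1}\approx o$ with $j>m$. Corrupt party $j$ and a set of $t-1$ parties of $[m]$ containing $S$. In the run defining $o_{j+1}$, all views through time $j$ are the honest ones. By $(P_j)$, the adversary can compute at turn $j$ a bit $g\approx o\approx o_{j+1}$. Party $j$ can then produce $o_j$ by using $\mu$ and a fresh tape. Lemma 2 gives $o_j\approx o$. Descending to $j=m+1$ proves (5).

*Case $n=4t$.* Here $m\le2t-1$, so $S=[m]\setminus B$ has at most $t-1$ parties. The output $o^{S,0}$ is determined by $x_{\le m}$, the views of $B$, and the fresh tapes. Fixing the fresh tapes suitably gives $(P_m)$.

*Case $n=5t-1$ and $\varepsilon=0$.* Here $m\le3t-2$, so $[m]\setminus B$ splits into sets $S,S'$ of size at most $t-1$. Take two honest runs $\omega,\omega'$ of positive probability with the same $x_{\le m}$ and the same views of $B$. Fix fresh tapes of positive probability for the later parties.

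Run the later parties on the common public messages, the common messages of $B$, the messages of $S$ from $\omega'$, and the messages of $S'$ from $\omega$. Since $\varepsilon=0$, relation (5) holds with certainty. Applied to $S$, it shows that the output is $o(\omega)$. Applied to $S'$, it shows that the output is $o(\omega')$. Thus $o(\omega)=o(\omega')$, which is $(P_m)$.

Finally, $(P_t)$ says that $o\approx g$ for a function $g$ of the tapes of the first $t$ parties. Corrupt these parties, so that $g$ is known before the run starts. By Lemma 2, the output $o'$ obtained when they use fresh tapes also satisfies $o'\approx g$. But $o'$ is independent of $g$ and has bias at most $\varepsilon$. Hence
$$\tfrac12-\varepsilon\le\Pr[o'\ne g]\le K\varepsilon.\tag{6}$$
This bounds $\varepsilon$ away from zero in the first case, and is a contradiction in the second. Since sending leaks only strengthen the adversary, the bound for zero bias holds in both models. ∎

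### B.5 Necessity in Theorem 2

Put $s=\lfloor t/3\rfloor$ and $b=t-s$. After appending idle parties, $n=4t+s$. Write $(i,j]$ for $\{i+1,\dots,j\}$, and define
$$S=(0,s],\qquad B=(s,t+s],\qquad T=(t+s,2t+s],\qquad C=(t+s,t+4s].$$
Then $C\subseteq T$, and $T$ ends at time $n-2t$. Exactly $3b$ parties follow $C$. Divide them into consecutive blocks $U_1,U_2,U_3$ of size $b$.

Let $o$ be the honest output, and let $\omega_S$ be the tapes of $S$. Draw $\omega'_S$ independently from their conditional distribution given the public messages $x_S$. For $i=0,1,2,3$, let $W_i$ be the run in which $S$ computes its private messages to $C\cup U_1\cup\dots\cup U_i$ from $\omega'_S$, and all its other messages from $\omega_S$. Everyone else is honest. Let $o_i$ be the output of $W_i$.

*Step 1: $o_0\approx o$.* By Lemma 3, $o\approx g(x_{\le n-2t})$. An adversary controlling $T$ can compute this prediction before $T$ speaks. It can also sample $\omega'_S$ from $x_S$ and make $C$ act on the resulting messages. This produces $W_0$, so Lemma 2 gives $o_0\approx o$.

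*Step 2: $o_i\approx o_{i-1}$ for $i=1,2,3$.* Regard $S$ as one party whose behavior in $W_{i-1}$ is part of the protocol. Since $s+b=t$, the modified protocol has bias at most $\varepsilon$ against any $b$ corruptions outside $S$. By Lemma 3, $o_{i-1}$ is predicted by the public messages through the end of $U_1$.

Corrupt $S\cup U_i$. Before $U_i$ speaks, the adversary knows this prediction. For $i=1$ it simulates $U_1$, and for $i>1$ the required messages are already public. It can then pass from $W_{i-1}$ to $W_i$ by making $U_i$ act on the messages computed from $\omega'_S$. Lemma 2 applies. Together with Step 1, this gives $o_3\approx o$.

*Step 3: the tapes of $S\cup B$ predict $o$.* Write the prediction of Step 1 as $g(\omega_S,\omega_B,\omega_T)$. By Lemma 2, it still predicts the output when $T$ switches to fresh tapes. Exchanging the names of the old and fresh tapes gives
$$o\approx\tilde g:=g(\omega_S,\omega_B,\tilde\omega_T),$$
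where $\tilde\omega_T$ is independent of everything else. Hence $o_3\approx\tilde g$.

*Step 4: $x_S$ predicts the honest output.* The run $W_3$ has a second description. The parties of $S$ are honest and have tapes $\omega'_S$. The block $B$ is corrupt, samples $\omega_S$ given $x_S$, and acts on the messages computed from that sample.

This adversary can compute $\tilde g$ before $B$ speaks. Let $o'$ be the output when $B$ instead follows the protocol, using its true incoming messages and fresh tapes. Lemma 2 gives $o'\approx\tilde g$.

Now $o'$ is the output of an honest run, and it is independent of $\tilde g$ given $x_S$. So $\tilde g$ can be generated from $x_S$ and independent randomness. Fixing that randomness suitably gives a function $h$ such that the honest output is $\approx h(x_S)$.

Finally, corrupt $S$. The adversary knows $h(x_S)$ before the run starts, and it can switch to fresh tapes. As in (6), this gives $1/2-\varepsilon\le K\varepsilon$. If $S$ is empty, then $h$ is constant and the same inequality is immediate. Lemma 2 and the block form of Lemma 3 were used a bounded number of times, so $K$ is absolute. ∎
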